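\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gL}{\gamma_{\s L}}
\newcommand{\gR}{\gamma_{\s R}}
\newcommand{\Ropt}{\s R^\star}
\allowdisplaybreaks

\begin{document}
\title{Planted Bipartite Graph Detection at All Edge Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding whether an Erd\H{o}s--R\'enyi graph with $n$ vertices and density $q$ hides a $k_{\s R}\times k_{\s L}$ bipartite subgraph of density $p>q$. Rotenberg, Huleihel and Shayevitz located the detection threshold up to logarithmic factors when $p-q=O(q)$, and left the case $p\gg q$ open. We determine the smallest detectable value of $p-q$ for \emph{all} $n,k_{\s R},k_{\s L}$ and $q$, up to a factor that depends only on the target risk. When the parameters are powers of $n$, we also find the exact exponent of the threshold for low-degree polynomials. The upper bounds come from a general converse to the second moment method. For an arbitrary planted set, the second moment, conditioned on the planted set alone, locates the critical value of $q/(1-q)$ within a factor of four.
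\end{abstract}

\section{Introduction}

A small group of vertices that connects unusually often to a second group is one of the basic anomalies that one looks for in a network. Rotenberg, Huleihel and Shayevitz \cite{RHS} modeled it by the planted dense bipartite subgraph ($\s{PDBS}$) problem. Every pair of vertices is an edge with probability $q$, except that under the alternative hypothesis the pairs between two hidden sets, of sizes $k_{\s R}$ and $k_{\s L}$, are edges with probability $p>q$. Their main result is that, for $p-q=O(q)$, detection becomes possible at
\begin{equation}\label{eq:RHS}
\chi^2(p\|q)=\frac{(p-q)^2}{q(1-q)}\;\approx\;\frac1{k_{\s R}\wedge k_{\s L}}\wedge\frac{n^2}{k_{\s R}^2k_{\s L}^2}\wedge\frac{n}{k_{\s R}^2\vee k_{\s L}^2},
\end{equation}
up to logarithmic factors. The upper bound combines a scan test, an edge count and a degree test.

This leaves two questions. One is the logarithmic factors. The other, raised in the conclusion of \cite{RHS}, is to find the statistical and computational barriers when $p$ is much larger than $q$. In that case the second moment of the likelihood ratio can be dominated by subgraphs that the planted graph almost never contains, and $\chi^2(p\|q)$ alone no longer decides the problem.

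\paragraph{Main contributions.} We answer both questions; see Table~\ref{tab}.
\begin{itemize}
\item We define an explicit quantity $\theta^\star=\theta^\star(n,k_{\s R},k_{\s L},q)$ and prove that detection becomes possible at $(p-q)/(1-q)\asymp\theta^\star$. The result is non-asymptotic and has no assumption on the parameters.
\item When all parameters are powers of $n$, we compute the statistical and the low-degree thresholds. For unbalanced sides, both boundaries can be staircases with infinitely many steps.
\item We prove that the second moment method has a converse for every planted structure. Given a function $f$ whose planted mean is large compared with its null norm, we square $f$, smooth it by adding noise, and threshold the result. This test needs no variance bound under the alternative, which is what allows us to treat all regimes together.
\end{itemize}

\begin{table}[t]
\centering\small
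\begin{tabular}{|l||l|l|}
\hline
Threshold & In \cite{RHS} & Here\\ \hline
Statistical, $p-q=O(q)$ & up to logarithms & up to constants (Corollary~\ref{cor:closed})\\ \hline
Statistical, all $p>q$ & open & up to constants (Theorems~\ref{thm:lower}, \ref{thm:upper})\\ \hline
Low-degree, $p\asymp n^{-\alpha}$, $q\asymp n^{-\beta}$ & $\alpha\le\beta\le2\alpha$ & all exponents (Theorem~\ref{thm:ld})\\ \hline
\end{tabular}
\caption{Results for the $\s{PDBS}$ problem.}\label{tab}
\end{table}

\paragraph{Related Work.} The closest work after \cite{RHS} is that of Chhor and Knight \cite{CK}, who plant a block in a random \emph{bipartite} graph. They obtain the rate up to constants under a lower bound on the edge density, and leave sparse graphs open. The Gaussian analogue is settled in \cite{KC}. Both terms in our Corollary~\ref{cor:closed} appear in the rate of \cite{CK}, so that corollary should be seen as the counterpart of their theorem in the present model. What Theorems~\ref{thm:lower} and \ref{thm:upper} add is the rest of the parameter range, where the answer has a different form.

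Planted dense subgraphs were treated by Arias-Castro and Verzelen \cite{AV,VA}. Tests based on trees, and conditioning on the planted graph being a forest, appear in \cite{VA}. For planted stars with $p=1$, the exact scaling window is known in a wide range \cite{NPW}. Elimelech and Huleihel \cite{EH} give thresholds for arbitrary planted graphs when $p,q$ are fixed, and for large classes of graphs when $p-q=\Theta(q)$ or $p\to1$. In that work, as in \cite{ABDL,CPR}, the second moment gives the lower bound and is then compared with specific tests. Dhawan, Mao and Wein \cite{DMW} found the low-degree threshold for planted dense subgraphs in the log-density regime of \cite{BCCFV}. Our proof of Theorem~\ref{thm:ld} follows their plan of conditioning away dense subgraphs and counting balanced ones.

Our test rests on reverse hypercontractivity, due to Borell \cite{Borell} and, on general product spaces, to Mossel, Oleszkiewicz and Sen \cite{MOS}. Liu, van Handel and Verd\'u \cite{LHV} used it to smooth tests in proofs of strong converses. We do not know of an earlier use as a converse to the second moment method. The very recent preprint \cite{LDUB} also concerns upper bounds for low-degree tests; we have not been able to compare it in detail with our Lemma~\ref{lem:test}.

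\paragraph{Notation.} We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum, and $x\asymp y$ for equality up to constant factors. Logarithms are natural. Graphs are identified with their edge sets. The null distribution is $\mathbb Q$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb Q)$. The functions
\[
\psi_S(\s G)=\prod_{e\in S}\frac{\s G_e-q}{\sqrt{q(1-q)}},
\]
indexed by edge sets $S$, form an orthonormal basis. The projection of $f$ on the polynomials of degree at most $D$ is $f_{\le D}$.

\section{Problem Formulation}

By symmetry we assume $k_{\s L}\le k_{\s R}$, and we abbreviate $a=k_{\s L}$ and $b=k_{\s R}$. The only standing assumptions are $1\le a\le b$, $a+b\le n$ and $0<q<p\le1$. Put
\[
\theta=\frac{p-q}{1-q},\quad \sigma^2=\frac{1-q}{q},\quad \chi_t=t^2\sigma^2,\quad A=\frac{a^2}n,\quad B=\frac{b^2}n,\quad \ell=\log\frac{en}a .
\]
Thus $\chi_\theta=\chi^2(p\|q)$. Let $\cL,\cR\subset[n]$ be uniformly random disjoint sets of sizes $a$ and $b$, whose elements we call left and right vertices. For $t\in[0,1]$, let $\s H_t$ contain each pair between $\cL$ and $\cR$ independently with probability $t$. We write $\s H=\s H_\theta$.

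\begin{problem}[Detection problem \cite{RHS}]\label{prob}
Let $\s G_0\sim\mathcal G(n,q)$ be independent of $(\cL,\cR,\s H)$. Given $\s G$, decide between
\[
\cH_0:\ \s G=\s G_0\qquad\text{and}\qquad\cH_1:\ \s G=\s G_0\cup\s H .
\]
\end{problem}

Under $\cH_1$, the pairs between $\cL$ and $\cR$ are edges with probability $p$, and all other pairs with probability $q$. The \emph{risk} of a test is the sum of its two error probabilities, and $\Ropt$ is the smallest possible risk. A sequence of tests achieves \emph{strong detection} if its risk tends to zero.

\section{Main Results}

We first define the threshold. For integers $d,i\ge1$ and $k\ge0$, let
\[
u_d(t)=b\Big(\frac{at}d\Big)^d,\qquad v_d(t)=B\Big(\frac{a\chi_t}d\Big)^d,\qquad T_{i,k}(x,y,z)=x\,(xyz^2)^{i-1}\Big(\frac{iyz}k\Big)^k,
\]
where the last factor is $1$ if $k=0$.

\begin{definition}[Critical signal]\label{def}
A number $t>0$ is \emph{admissible} if at least one of the following holds.
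\begin{itemize}
\item[\rm(S)] There are integers $1\le d\le a\vee at$ and $1\le j\le\lceil b/2\rceil$ such that
\[
u_d(t)\ge j\qquad\text{and}\qquad j\log\frac{v_d(t)}j\ge a\ell .
\]
\item[\rm(T)] There are integers $i,k\ge1$, with $i=1$ or $abt^2\le1/100$, such that
\[
T_{i,0}(a,b,t)\ge1,\qquad T_{i,k}(a,b,t)\ge1\qquad\text{and}\qquad T_{i,k}(A,B,\chi_t)\ge1 .
\]
\end{itemize}
We let $\theta^\star\in(0,\infty)$ be the infimum of the admissible numbers.
\end{definition}

Condition (S) describes a scan over the left set, in which $j$ right vertices of degree $d$ pay the entropy $a\ell$ of the search. Condition (T) describes a tree made of a path through $i$ left vertices and $k$ leaves attached to them. It is a star if $i=1$, and a single edge if $i=k=1$. In both conditions, the inequalities in $(a,b,t)$ say that the planted graph contains the structure. The inequality in $(A,B,\chi_t)$ says that the structure stands out from the noise.

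\paragraph{Statistical lower bounds.} Below $\theta^\star$, no test does much better than guessing.

\begin{theorem}[Statistical lower bound]\label{thm:lower}
For every $\eta\in(0,1)$ there is $C_\eta<\infty$ such that, for all $n,a,b,p,q$,
\[
\theta\le\theta^\star/C_\eta\quad\Longrightarrow\quad\Ropt\ge1-\eta .
\]
\end{theorem}

\paragraph{Upper bounds.} For $\delta\in(0,1/2]$, let $\s G'$ be obtained from $\s G$ by keeping each coordinate with probability $\delta$, and otherwise redrawing it from $\s{Bern}(q)$, independently. All our tests have the form
\begin{equation}\label{eq:test}
\phi_f(\s G)=\mathbf 1\big\{\E[f(\s G')^2\mid\s G]\ge\tau\big\}.
\end{equation}

\begin{theorem}[Matching upper bound]\label{thm:upper}
For every $\eta\in(0,1)$ there is $C_\eta<\infty$ such that, for all $n,a,b,p,q$,
\[
\theta\ge C_\eta\theta^\star\quad\Longrightarrow\quad\Ropt\le\eta .
\]
\end{theorem}

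In particular, $\Ropt\to1$ if $\theta/\theta^\star\to0$, and $\Ropt\to0$ if $\theta/\theta^\star\to\infty$. In the regime of \cite{RHS} the threshold has a closed form.

\begin{corollary}\label{cor:closed}
Let
\[
\chi^\star=\frac n{b^2}\log\Big(1+\frac n{a^2}\Big)\ \wedge\ \frac1a\log\Big(1+\frac{na}{b^2}\log\frac{en}a\Big).
\]
For every $\eta\in(0,1)$ there is $C_\eta$ with the following properties. If $\chi^2(p\|q)\le\chi^\star/C_\eta$, then $\Ropt\ge1-\eta$. If $p\le\kappa q$ and $\chi^2(p\|q)\ge C_\eta\kappa^2\chi^\star$, then $\Ropt\le\eta$.
\end{corollary}

For example, if $a\asymp n^{1/5}$ and $b\asymp n^{3/5}$, the lower and upper bounds of \cite{RHS} are of order $1/a$ and $(\log n)/a$, while $\chi^\star\asymp(\log\log n)/a$.

\begin{rmk}
The trees with $i\ge2$ cannot be dropped from Definition~\ref{def}. Let $q=1/n$, $a\sim n^{1/4}$ and $b\sim a\log n$. Then {\rm(S)}, and {\rm(T)} with $i=1$, both require $bt=\Omega(\sqrt{\log n})$. But {\rm(T)} already holds at $bt=\log\log n$, with $i-1=\lfloor\log a/\log(1/abt^2)\rfloor$ and $k=\lfloor ibt\rfloor$.
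\end{rmk}

The test \eqref{eq:test} makes no use of the bipartite structure. In the next theorem, the pairs of vertices are replaced by any finite set, each element of which is present under $\cH_0$ independently with probability $q$. The lower bounds are the usual second moment bounds, and the upper bounds are their converses.

\begin{theorem}[Converse to the second moment method]\label{thm:general}
\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be uniform on the orbit of a set under a group of permutations, for example a uniformly random copy of a fixed graph. Under $\cH_1$, let the elements of $\Gamma$ be present with probability $p>q$. Put $M(x)=\E(1+x)^{|\Gamma\cap\Gamma'|}$, where $\Gamma'$ is an independent copy. Let $\delta=1/2$ if $p=1$, and $\delta=q/(p+q)$ otherwise. Then
\[
\frac1{2M(\chi^2(p\|q))}\le\Ropt\le\frac2{\sqrt{M(\delta^2\chi^2(p\|q))}} .
\]
\item Let $\Gamma$ have an arbitrary law $\pi$, and let $\s G=\s G_0\cup\Gamma$ under $\cH_1$. For $\eta\in(0,1)$, let $M_\eta(x)$ be the minimum of $\E_{\pi'\otimes\pi'}(1+x)^{|\Gamma\cap\Gamma'|}$ over all probability laws $\pi'\le\pi/\eta$. Then
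\[
\frac\eta{2M_\eta(\sigma^2)}\le\Ropt\le\eta+\frac2{\sqrt{M_\eta(\sigma^2/4)}} .
\]
\end{enumerate}
\end{theorem}

So for \emph{every} planted graph, if $p=O(q)$ or $p=1$, the plain second moment gives the critical value of $\chi^2(p\|q)$ up to a constant factor.

\paragraph{Computational lower bounds.} We now let $n\to\infty$ with
\begin{equation}\label{eq:scale}
a=n^{\gL+o(1)},\quad b=n^{\gR+o(1)},\quad q=n^{-\beta+o(1)},\quad p-q=n^{-\alpha+o(1)},
\end{equation}
where $0<\gL\le\gR\le1$, $\beta>0$ and $\alpha\ge0$ are fixed. The case left open in \cite{RHS} is $\alpha<\beta$. With suprema over integers, define
\begin{align*}
\alpha_{\s{star}}&=\sup_{k\ge1}\Big[\Big(\gR+\frac{\gL}k\Big)\wedge\Big(\gR+\frac{\beta-1}2+\frac{2\gL-1}{2k}\Big)\Big],\\
\alpha_{\s{scan}}&=\sup_{d\ge1}\Big[\Big(\gL+\frac{\gR-\gL}d\Big)\wedge\Big(\frac{\beta+\gL}2+\frac{2\gR-1-\gL}{2d}\Big)\Big],\\
\alpha_{\s{comp}}&=\begin{cases}\displaystyle\sup_{d\ge1}\Big[\frac{\gR}d+\Big(\frac{d\beta-1}{2d}\wedge\frac{\gL(d\beta-1)}d\Big)\Big]&\text{if $\gL<\frac12$ and $\beta\le1$},\\ \alpha_{\s{star}}&\text{otherwise}.\end{cases}
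\end{align*}
Following \cite{FP}, a sequence of functions $f$ \emph{weakly separates} the hypotheses if $\E_{\cH_1}f\ne\E_{\cH_0}f$ and the standard deviations of $f$ under both are $O(|\E_{\cH_1}f-\E_{\cH_0}f|)$.

\begin{theorem}[Low-degree threshold]\label{thm:ld}
Assume \eqref{eq:scale}.
\begin{enumerate}
\item If $\alpha>\alpha_{\s{comp}}$, no polynomial of degree $n^{o(1)}$ weakly separates $\cH_0$ and $\cH_1$.
\item If $\alpha<\alpha_{\s{comp}}$, thresholding a polynomial of bounded degree achieves strong detection in polynomial time.
\end{enumerate}
\end{theorem}

The first part is an unconditional statement about polynomials. For general algorithms it is only evidence of hardness, since the low-degree conjecture is false in full generality \cite{Mao}.

\paragraph{Phase diagrams.} Theorems~\ref{thm:lower} and \ref{thm:upper} supply the other boundary.

\begin{corollary}\label{cor:poly}
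Assume \eqref{eq:scale} and let $\alpha_{\s{stat}}=\alpha_{\s{star}}\vee\alpha_{\s{scan}}$. Then $\theta^\star=n^{-\alpha_{\s{stat}}+o(1)}$. Hence $\Ropt\to0$ if $\alpha<\alpha_{\s{stat}}$, and $\Ropt\to1$ if $\alpha>\alpha_{\s{stat}}$.
\end{corollary}

If $\gL=\gR<1/2$ and $\beta\le1$, then $\alpha_{\s{comp}}=\beta\gL$, as for planted dense subgraphs \cite{DMW}. For unbalanced sides, the integer $d$ produces the steps seen in Figure~\ref{fig}. At $\beta=0.6$ in that figure we have $\alpha_{\s{star}}=0.2$, $\alpha_{\s{comp}}=0.21$ and $\alpha_{\s{stat}}=0.25$, whereas extrapolating \eqref{eq:RHS} would give $0.35$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=10cm,y=10cm,font=\footnotesize]
\fill[gray!25] (0,0) rectangle (1,0.42);
\filldraw[fill=red!25] (0,0)--(0,0.05)--(0.1,0.1)--(0.25,0.15)--(0.26,0.15)--(0.28,0.16)--(0.295,0.16)--(0.325,0.175)--(0.35,0.175)--(0.4,0.2)--(0.45,0.2)--(0.55,0.25)--(0.7,0.25)--(1,0.4)--(1,0)--cycle;
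\filldraw[fill=green!25] (0,0)--(0.2,0.08)--(0.2125,0.08125)--(0.25,0.1)--(0.2708,0.1021)--(0.3333,0.1333)--(0.375,0.1375)--(0.5,0.2)--(0.625,0.2125)--(1,0.4)--(1,0)--cycle;
\draw[->] (0,0)--(1.04,0) node[right]{$\beta$};
\draw[->] (0,0)--(0,0.45) node[above]{$\alpha$};
\foreach \x in {0,0.5,0.7,1} \node[below] at (\x,0) {$\x$};
\foreach \y in {0.1,0.2,0.3,0.4} \node[left] at (0,\y) {$\y$};
\node at (0.3,0.32) {\textsf{Statistically impossible}};
\node at (0.23,0.118) {\textsf{Hard}};
\node at (0.75,0.1) {\textsf{Easy}};
\end{tikzpicture}
\caption{Phase diagram for $\gL=0.1$ and $\gR=0.4$. ``Hard'' refers to low-degree polynomials. The smallest steps are drawn as straight lines.}\label{fig}
\end{figure}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}

We condition on $\s H$ containing no unlikely subgraph. We then show that any remaining large term in the second moment would produce a small admissible number.

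\subsubsection{Two preliminary lemmas}

A \emph{colored graph} $F$ is a nonempty bipartite graph without isolated vertices, with its sides labeled left and right. We denote its numbers of left vertices, right vertices and edges by $i$, $j$ and $m$, so that $i,j\le m$. The notation $F\subseteq\s H$ means that the edges of $F$ lie in $\s H$ and its left vertices lie in $\cL$.

\begin{lemma}\label{lem:second}
Let $\cE$ be an event of positive probability determined by $(\cL,\cR,\s H)$. Let $\tilde{\s L}$ be the likelihood ratio, relative to $\mathbb Q$, of the law of $\s G_0\cup\s H$ given $\cE$. Call a colored graph $F$ on $[n]$ \emph{allowed} if $\pr(F\subseteq\s H,\cE)>0$. Then, for every $D\le\infty$,
\[
\|\tilde{\s L}_{\le D}\|^2-1\le\frac1{\pr(\cE)^2}\sum_{F\text{ allowed},\ m\le D}W(F),\qquad W(F)=\Big(\frac an\Big)^{2i}\Big(\frac bn\Big)^{2j}(2e^4\chi_\theta)^m .
\]
\end{lemma}

\begin{proof}
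Given $\s H$, the mean of $\psi_S$ is $\sigma^{|S|}\mathbf 1\{S\subseteq\s H\}$. So the left side equals the sum of $\sigma^{2|S|}\pr(S\subseteq\s H\mid\cE)^2$ over $1\le|S|\le D$. The probability $\pr(S\subseteq\s H,\cE)$ is at most the sum of $\pr(F\subseteq\s H)$ over the allowed colorings $F$ of $S$, of which there are at most $2^m$. Since $n(n-1)\cdots(n-v+1)\ge(n/e)^v$, we have $\pr(F\subseteq\s H)\le e^{2m}(a/n)^i(b/n)^j\theta^m$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The second lemma says that (S) tolerates losses that are exponential in $d$.

\begin{lemma}\label{lem:boost}
Suppose that $t>0$, an integer $1\le d\le a\vee at$ and a real $J\ge1$ satisfy
\[
J\le12^du_d(t)\qquad\text{and}\qquad J\log\frac{12^dv_d(t)}J\ge12^{-d}a\ell .
\]
Then $\theta^\star\le1728\,t$.
\end{lemma}

\begin{proof}
Let $t'=288t$ and $j=\lceil12^dJ\rceil\le24^dJ$. Then $u_d(t')\ge j$ and $v_d(t')/j\ge12^dv_d(t)/J>1$, so $j\log(v_d(t')/j)\ge a\ell$. If $j\le\lceil b/2\rceil$, then $t'$ satisfies (S).

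Otherwise $u_d(t')$ and $v_d(t')$ both exceed $b/2$. This gives $2at'\ge d$ and $(2a\chi_{t'}/d)^d\ge n/b$. Take $t''=6t'$, $d''=3d$ and $j''=\lceil b/2\rceil$. Then $d''\le at''$, so $u_{d''}(t'')\ge b$. Moreover,
\[
v_{d''}(t'')=B\,6^{3d}(2a\chi_{t'}/d)^{3d}\ge b\,(en/b)^2 .
\]
Hence $j''\log(v_{d''}(t'')/j'')\ge b\log(en/b)\ge a\ell$, because $x\log(en/x)$ increases on $(0,n]$. So $t''$ satisfies (S).
\end{proof}

\subsubsection{The conditioning event}

A \emph{profile} is a pair $(i,\mathbf j)$, where $i\ge1$ and $\mathbf j=(j_d)_{d\ge1}$. It describes a set of $i$ left vertices together with, for each $d$, $j_d$ right vertices that each send $d$ edges to that set. Some of the $i$ left vertices may receive no edge. We put $j=\sum_dj_d$ and $m=\sum_ddj_d$. Every colored graph has a profile. For each $m$ there are at most $m2^m\le4^m$ profiles with $i\le m$. Define
\[
\Psi_{i,\mathbf j}(x,y,z)=\Big(\frac xi\Big)^i\prod_{d:\,j_d>0}\Big[\frac y{j_d}\Big(\frac{iz}d\Big)^d\Big]^{j_d},\qquad U_{i,j}(x,y,z)=x^iy^jz^{i+j-1}\Big(\frac ij\Big)^{j-i}.
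\]
Suppose that $x$ left and $y$ right vertices are available. The number of ways to realize a profile with $i\le m$ is at most
\begin{equation}\label{eq:cprof}
\binom xi\prod_d\frac1{j_d!}\Big[y\binom id\Big]^{j_d}\le e^{3m}\,\Psi_{i,\mathbf j}(x,y,1).
\end{equation}
Since $K_{i,j}$ has $i^{j-1}j^{i-1}$ spanning trees, the number of trees with $i$ left and $j$ right vertices is at most
\begin{equation}\label{eq:ctree}
\binom xi\binom yj\,i^{j-1}j^{i-1}\le e^{2m}\,U_{i,j}(x,y,1).
\end{equation}

Let $K$ be a large constant depending on $\eta$, and assume $\theta\le\theta^\star/(20000K)$. Put $t=K\theta$ if $ab(K\theta)^2\le1/100$, and $t=10K\theta$ otherwise. Then
\begin{equation}\label{eq:t}
t\ge K\theta,\qquad\theta^\star>1728\,t,\qquad\text{and either }abt^2\le1/100\text{ or }abt^2\ge1 .
\end{equation}
Let $\cE$ be the event that both of the following hold.
\begin{itemize}
\item[(E1)] Every profile with $i\le m$ that is realized in $\s H$ has $\Psi_{i,\mathbf j}(a,b,t)>1$.
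\item[(E2)] Every tree in $\s H$ with $m\ge1$ edges has $U_{i,j}(a,b,t)>(2e)^m$.
\end{itemize}
Both $\Psi$ and $U$ are homogeneous of degree $m$ in their last argument. So \eqref{eq:cprof}, \eqref{eq:ctree} and the union bound give
\[
\pr(\cE^c)\le\sum_{m\ge1}\big[4^me^{3m}+me^{2m}(2e)^m\big]K^{-m}=O(1/K).
\]

\begin{lemma}\label{lem:key}
Every connected allowed $F$ either satisfies $\Psi_{i,\mathbf j}(A,B,\chi_t)\le1$, or is a tree with $U_{i,j}(A,B,\chi_t)\le2^m$.
\end{lemma}

Assume this for the moment. By \eqref{eq:cprof} and \eqref{eq:ctree} with $x=y=n$, the sum of $W(F)$ over connected allowed $F$ is
\[
\Sigma\le\sum_{m\ge1}\big[4^me^{3m}+me^{2m}2^m\big](2e^4/K^2)^m=O(1/K^2).
\]
The weight $W$ is multiplicative over components, and the components of an allowed graph are allowed. So the sum over all allowed $F$ is at most $e^\Sigma-1$. By Lemma~\ref{lem:second},
\[
1-\Ropt=d_{\s{TV}}(\pr_{\cH_1},\mathbb Q)\le\pr(\cE^c)+\tfrac12\big(\|\tilde{\s L}\|^2-1\big)^{1/2}=O(1/K),
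\]
with an absolute implied constant. This proves Theorem~\ref{thm:lower}.

\subsubsection{Proof of Lemma~\ref{lem:key}}

\emph{Step 1: stars, and the case $abt^2\le1/100$.} A cycle with $i$ left vertices has $\Psi(a,b,t)=(abt^2/4)^i$. So if $abt^2\le1/100$, then $F$ is a tree by (E1).

Let $F$ be a tree, and put $\iota=i\wedge j$ and $k=|i-j|+1$, so that $m=2(\iota-1)+k$. Assume that $\iota=1$ or $abt^2\le1/100$. We have $(i/j)^{j-i}\le(\iota/k)^{k-1}\le2^k(\iota/k)^k$, and therefore
\begin{equation}\label{eq:UT}
U_{i,j}(x,y,z)\le2^m\,T_{\iota,k}(x,y,z)\qquad\text{whenever }x\le y .
\end{equation}
With (E2) this gives $T_{\iota,k}(a,b,t)>e^m$.

We claim that also $T_{\iota,0}(a,b,t)\ge1$. This is clear if $\iota=1$. If $bt<1$, it follows from $(\iota bt/k)^k\le e^\iota\le e^m$. Suppose that $bt\ge1$ and $\iota\ge2$. Grow a subtree of $F$ from one left vertex, adding at each step one left vertex and at most one right vertex. This gives a subtree with $\iota$ left and $j'\le\iota-1$ right vertices. By (E2),
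\[
1<U_{\iota,j'}(a,b,t)\le a^\iota t^{\iota-1}(bt)^{j'}\le T_{\iota,0}(a,b,t),
\]
as claimed.

Since $t$ is not admissible, the third inequality in (T) must fail for $(\iota,k)$. By \eqref{eq:UT}, $U_{i,j}(A,B,\chi_t)\le2^m$.

\smallskip
From now on we may assume that $abt^2\ge1$ and $i\ge2$. In particular $a\ge2$. We write $u_d$ and $v_d$ for $u_d(t)$ and $v_d(t)$.

\smallskip
\emph{Step 2: trees when $A\ge1$.} We have $T_{1,1}(a,b,t)=abt\ge\sqrt{ab}\ge1$. Since $t$ is not admissible, $AB\chi_t<1$. If $A\ge1$, then also $B\ge1$, and every tree has $U_{i,j}(A,B,\chi_t)\le(AB\chi_t)^m\le1$. So we may assume that $A<1$ whenever $F$ is a tree.

\smallskip
\emph{Step 3: a bound on $v_d/u_d$.} Let $r=t\sigma^2$, so that $v_d/u_d=(b/n)r^d$. We show that $r<e^{2\ell/3}$ and $br/n<1$. Together these give
\begin{equation}\label{eq:ratio}
v_d/u_d\le e^{2(d-1)\ell/3}\qquad\text{for all }d\ge1 .
\end{equation}
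Note that $4u_2=a\cdot abt^2\ge a$, and hence $4v_2/a\ge br^2/n$.

If $r\ge e^{2\ell/3}$, then $br^2/n\ge(a/n)e^{4\ell/3}\ge e^{\ell/3}$. Lemma~\ref{lem:boost} then applies with $(d,J)=(2,a)$, contradicting \eqref{eq:t}.

If $br/n\ge1$, then $br^2/n\ge n/b$ and $v_1\ge u_1\ge\sqrt{ab}$. Therefore
\[
a\log\frac{144v_2}a\ge a\log\frac{en}b,\qquad\sqrt{ab}\,\log\frac{12v_1}{\sqrt{ab}}\ge\sqrt{ab}\ge a\log\frac ba .
\]
The right sides add up to $a\ell$. So Lemma~\ref{lem:boost} applies with $(d,J)=(2,a)$ or $(1,\sqrt{ab})$, again contradicting \eqref{eq:t}.

\smallskip
\emph{Step 4: scaling $F$ up to the whole left side.} Put $\lambda=\log(a/i)\ge0$ and $J_d=j_da/i$. Only degrees with $j_d>0$ are considered below. Direct substitution gives
\begin{align}
\log\Psi_{i,\mathbf j}(a,b,t)&=\sum_dj_d\log\frac{u_d}{J_d}-(m-j-i)\lambda,\label{eq:id1}\\
\log\Psi_{i,\mathbf j}(A,B,\chi_t)&=\sum_dj_d\log\frac{v_d}{J_d}-(m-j-i)\lambda-i\ell+i .\label{eq:id2}
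\end{align}
Suppose for contradiction that \eqref{eq:id2} is positive. Let $g=i\wedge(m-j)$. If $F$ is not a tree, then $m-j\ge i=g$. If $F$ is a tree, then $m-j=i-1=g$, and $\lambda\le\log a\le\ell$ because $A<1$. In both cases, using $i\le m$,
\begin{equation}\label{eq:budget}
\sum_dj_d\log\frac{e^dv_d}{J_d}\ge i\ell+(m-j-i)\lambda\ge g\ell .
\end{equation}

Let $\mathcal D=\{d:J_d>e^du_d\}$ and $g'=\sum_{d\in\mathcal D}(d-1)j_d$. The profile $(i,(j_d)_{d\in\mathcal D})$ is realized inside $F$. If $g'>i$, this profile has more than $i$ edges, and \eqref{eq:id1} applied to it is negative, contrary to (E1). So $g'\le i$. Also $g'\le m-j$, and thus $g'\le g$.

By \eqref{eq:ratio}, the degrees in $\mathcal D$ contribute at most $2g'\ell/3$ to \eqref{eq:budget}. The other degrees therefore contribute at least $g\ell/3\ge i\ell/6$. Multiplying by $a/i$, we find $d\notin\mathcal D$ with
\[
J_d\log\frac{e^dv_d}{J_d}\ge2^{-d}\,\frac{a\ell}6\ge12^{-d}a\ell .
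\]
Here $1\le J_d\le e^du_d$ and $d\le i\le a$. So Lemma~\ref{lem:boost} contradicts \eqref{eq:t}. Hence $\Psi_{i,\mathbf j}(A,B,\chi_t)\le1$.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

\subsubsection{The smoothed square test}

We need one case of reverse hypercontractivity \cite{Borell,MOS}, which has a short direct proof.

\begin{lemma}\label{lem:rh}
Let $(X_e,Y_e)_e$ be finitely many independent pairs of finitely valued random variables such that $\pr(X_e=x,Y_e=y)\ge\frac12\pr(X_e=x)\pr(Y_e=y)$ for all $e,x,y$. Then, for all real functions $g$ and $f$,
\[
\E[g(X)^2f(Y)^2]\ge(\E g(X))^2(\E f(Y))^2 .
\]
\end{lemma}

\begin{proof}
Consider first a single pair. We may assume that both means are $1$. Let $s_1,s_2$ be the standard deviations of $g(X)$ and $f(Y)$. The joint law is the average of the product of its marginals and another coupling of the same marginals. Under the product, the expectation is $(1+s_1^2)(1+s_2^2)\ge1+2s_1s_2$. Under any coupling, it is at least $2\E[g(X)f(Y)]-1\ge1-2s_1s_2$. The average is at least $1$.

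In general, condition on all pairs but one and apply this case. It replaces $g$ and $f$ by their averages over that coordinate, and induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\pr_{\cH_1}$ be a mixture of product measures $\mathbb P=\bigotimes_e\s{Bern}(p_e)$, in which every $p_e$ either equals $1$ or satisfies $p_e\ge q$ and $\delta(p_e+q)\le q$. Suppose that $\E_{\mathbb P}f(\s G')\ge\mu>0$ for a set of components $\mathbb P$ of total weight at least $1-\eta$. Then the test \eqref{eq:test} with $\tau=\mu\|f\|$ has risk at most $\eta+2\|f\|/\mu$.
\end{lemma}

\begin{proof}
Under $\cH_0$ we have $\s G'\sim\mathbb Q$. By Markov's inequality, the first error probability is at most $\|f\|^2/\tau$.

Under a component $\mathbb P$, the pairs $(\s G_e,\s G'_e)$ satisfy the hypothesis of Lemma~\ref{lem:rh}. Indeed, if $p_e=1$, then $\s G_e$ is constant. Otherwise, whatever the value of $\s G_e$,
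\begin{align*}
\pr(\s G'_e=1\mid\s G_e)&\ge(1-\delta)q\ge\tfrac12\big(q+\delta(p_e-q)\big)=\tfrac12\pr(\s G'_e=1),\\
\pr(\s G'_e=0\mid\s G_e)&\ge(1-\delta)(1-q)\ge\tfrac12\pr(\s G'_e=0).
\end{align*}
Apply Lemma~\ref{lem:rh} with $g=1-\phi_f$. If $\E_{\mathbb P}f(\s G')\ge\mu$, we get
\[
\tau\,\mathbb P(\phi_f=0)\ge\E_{\mathbb P}[g(\s G)^2f(\s G')^2]\ge\mathbb P(\phi_f=0)^2\mu^2 .
\]
So the second error probability is at most $\eta+\tau/\mu^2$.
\end{proof}

\subsubsection{From subgraph counts to tests}

Let $\cF$ be a family of edge sets of size $m\ge1$ on $[n]$, and let $Z(\s H)$ be the number of its members contained in $\s H$. Take $f=\sum_{S\in\cF}\psi_S$ and $\delta=1/2$. Given $\s H$, every $p_e$ is $q$ or $1$, and $f(\s G')$ has mean $(\sigma/2)^mZ(\s H)$. Since $\|f\|^2=|\cF|$, Lemma~\ref{lem:test} gives, for every $z>0$, a test with risk at most
\begin{equation}\label{eq:count}
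\pr(Z(\s H)<z)+\frac{2\sqrt{|\cF|}}{(\sigma/2)^mz}.
\end{equation}
It remains to count subgraphs of $\s H$. A crude count is enough.

\begin{lemma}\label{lem:amp}
Suppose that $\pr(Z(\s H_{t_0})\ge z_0)\ge1/64$ and $z_0^2\sigma^{2m}\ge10^{-6m}|\cF|$, where $z_0>0$. If $\theta/t_0$ exceeds a constant depending only on $\eta$, then $\Ropt\le\eta$.
\end{lemma}

\begin{proof}
We apply the lemma only to families that are invariant under relabeling the vertices, and we assume this here, so that $\cL$ and $\cR$ can be treated as fixed. Choose an integer $c$ with $(63/64)^c\le\eta/4$. The graph $\s H_{ct_0}$ stochastically contains the union of $c$ independent copies of $\s H_{t_0}$. So $\pr(Z(\s H_{ct_0})<z_0)\le\eta/4$.

Let $\Lambda=\theta/(ct_0)\ge1$, and generate $\s H_{ct_0}$ by keeping each edge of $\s H$ with probability $1/\Lambda$. Then $\E[Z(\s H_{ct_0})\mid\s H]=\Lambda^{-m}Z(\s H)$. If $Z(\s H)<\Lambda^mz_0/2$, Markov's inequality shows that $Z(\s H_{ct_0})<z_0$ with conditional probability at least $1/2$. Hence $\pr(Z(\s H)<\Lambda^mz_0/2)\le\eta/2$. By \eqref{eq:count}, $\Ropt\le\eta/2+4(2000/\Lambda)^m$.
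\end{proof}

Fix an admissible $t\le2\theta^\star$ and let $t_0=200t$. As $C_\eta\theta^\star\le\theta\le1$, we may assume $t_0\le1/2$. We will verify the hypothesis of Lemma~\ref{lem:amp} under (S) and under (T), which proves Theorem~\ref{thm:upper}.

A binomial variable $X$ with mean $\mu$ satisfies
\begin{equation}\label{eq:bin1}
\pr(X\ge\lfloor\mu\rfloor)\ge\tfrac12\qquad\text{and}\qquad\pr(X\ge1)\ge1-e^{-\mu}\ge\tfrac12(1\wedge\mu),
\end{equation}
the first inequality being the median bound of \cite{KB}. If $X\sim\s{Binomial}(N,t_0)$, $1\le d\le N$ and $Nt_0\ge16d\xi>0$, then
\begin{equation}\label{eq:bin2}
\pr\Big(\binom Xd\ge(1\vee\xi)^d\Big)\ge\tfrac12\wedge2\xi^d .
\end{equation}
Indeed, if $Nt_0\ge d$, then $\lfloor Nt_0\rfloor\ge d(1\vee\xi)$, and we use \eqref{eq:bin1} and $\binom Xd\ge(X/d)^d$. Otherwise $\xi<1$, and $\pr(X=d)\ge(Nt_0/d)^de^{-2d}\ge2\xi^d$.

\subsubsection{Scan family}

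Suppose that (S) holds with $(d,j)$. Then $d\le a$, since $t\le1$. Let $\cF$ consist of all edge sets formed by choosing a set of $a$ vertices, $j$ further vertices, and $d$ edges from each of these to the set. Here $m=jd$ and
\[
|\cF|\le e^{a\ell}(en/j)^j(ea/d)^{jd}.
\]
Let $\xi=at/d$, so that $u_d=b\xi^d\ge j$. Call a right vertex \emph{rich} if its degree $X$ in $\s H_{t_0}$ satisfies $\binom Xd\ge(1\vee\xi)^d$. By \eqref{eq:bin2}, the right vertices are rich independently with probability at least $\frac12\wedge2\xi^d$.

Put $y=\lceil b/2\rceil$ if $2\xi^d\ge1/2$, and $y=\lfloor2u_d\rfloor$ otherwise. With probability at least $1/2$ there are at least $y$ rich vertices, by symmetry in the first case and by \eqref{eq:bin1} in the second. In both cases $y\ge j$ and $y(1\vee\xi)^d\ge u_d/2$. So, with probability at least $1/2$,
\[
Z(\s H_{t_0})\ge\binom yj(1\vee\xi)^{jd}\ge\Big(\frac{u_d}{2j}\Big)^j=:z_0 .
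\]
Finally, by (S),
\[
\frac{z_0^2\sigma^{2m}}{|\cF|}\ge e^{-a\ell}\Big(\frac{v_d}{4e^{d+1}j}\Big)^j\ge(4e^2)^{-m}.
\]

\subsubsection{Tree family}

Suppose that (T) holds with $(i,k)$. Put $\rho=abt^2$ and $\xi=ibt/k$, so that $T_{i,k}(a,b,t)=a\rho^{i-1}\xi^k$. Let $\cF$ consist of all edge sets formed by a path $x_1y_1x_2\cdots y_{i-1}x_i$ and $k$ further edges, each joining some $x_h$ to a vertex off the path. Here $m=2(i-1)+k$ and $|\cF|\le n^{2i-1}(ein/k)^k$. With $z_0=T_{i,k}(a,b,t)/64$,
\[
\frac{z_0^2\sigma^{2m}}{|\cF|}\ge\frac{T_{i,k}(A,B,\chi_t)}{64^2e^k}\ge10^{-6m}.
\]
We must show that $Z(\s H_{t_0})\ge z_0$ with probability at least $1/64$. Note that $k\le ib/2$. Otherwise $\xi\le2t\le1/100$, which would give $T_{i,k}(a,b,t)\le b\,10^{-b}<1$.

Split $\cR$ into sets $\cR_1$ and $\cR_2$ of sizes $\lfloor b/2\rfloor$ and $\lceil b/2\rceil$. We run $n_0$ trials, where $n_0=a$ if $i=1$ and $n_0=\lfloor a/(8i)\rfloor$ otherwise. A vertex is \emph{fresh} until it is selected. A trial selects a fresh left vertex $x_1$ and attempts $i-1$ steps. The step from $x_h$ has two parts.
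\begin{enumerate}
\item Reveal the pairs from $x_h$ to the fresh vertices of $\cR_1$, and select $w=\lceil bt\rceil$ of the neighbors found.
\item Reveal the pairs from these $w$ vertices to the fresh left vertices, and select one of the neighbors found as $x_{h+1}$.
\end{enumerate}
The trial fails if there are too few neighbors to select. No pair is ever revealed twice.

If $i\ge2$, then $\rho\le1/100$ and $a\rho^{i-1}\ge1$. So $b\ge a\ge50i$ and $at\le\sqrt\rho\le1/10$. In total we select at most $a/8$ left vertices and at most $(a/8)(1+bt)\le b/8+b/80$ right vertices. Hence at least $a/2$ left vertices and $b/4$ vertices of $\cR_1$ are always fresh. Given the past, the numbers of edges found in the two parts of a step are binomial, with means at least $50bt$ and $100wat$. By \eqref{eq:bin1}, a step succeeds with probability at least $\frac14(1\wedge100\rho)$ if $bt\ge1$, and at least $\frac14(1\wedge50bt)(1\wedge100at)$ if $bt<1$. Both bounds are at least $2\rho$.

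When a trial completes its path, reveal the number $X$ of edges from $\{x_1,\dots,x_i\}$ to $\cR_2$. Call the trial \emph{successful} if $\binom Xk\ge(1\vee\xi)^k$. By \eqref{eq:bin2}, this has conditional probability at least $\frac12(1\wedge\xi)^k$. Since $n_0\ge a/(16i)$, the number of successful trials dominates a binomial variable with mean at least
\[
\frac a{16i}(2\rho)^{i-1}\cdot\frac12(1\wedge\xi)^k\ge\frac\nu{32},\qquad\text{where }\nu=a\rho^{i-1}(1\wedge\xi)^k .
\]
The first two inequalities in (T) say exactly that $\nu\ge1$. By \eqref{eq:bin1}, with probability at least $1/64$ there are at least $\nu/64$ successful trials. Each of them yields at least $(1\vee\xi)^k$ members of $\cF$, and different trials use different left vertices. So in that case $Z(\s H_{t_0})\ge\nu(1\vee\xi)^k/64=z_0$.\qed

\subsection{Proof of Theorem~\ref{thm:general}}

If $\mathbb P$ has likelihood ratio $\s L$, then $\sum\min(\mathbb P,\mathbb Q)\ge1/(2\|\s L\|^2)$ \cite[Lemmas 2.6 and 2.7]{Tsy}. In part 1 we have $\|\s L\|^2=M(\chi^2(p\|q))$, which gives the lower bound. In part 2 we apply this inequality to the alternative with the minimizing prior $\pi'$. The true alternative is pointwise at least $\eta$ times that one, which gives the lower bound.

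For the upper bounds, let $\s L_\Gamma$ be the likelihood ratio of $\s G'$ given $\Gamma$. In part 2 we take $p=1$ and $\delta=1/2$, so that $\chi^2(p\|q)=\sigma^2$. Since $\s G'$ has density $q+\delta(p-q)$ on $\Gamma$,
\[
\langle\s L_\Gamma,\s L_{\Gamma'}\rangle=\big(1+\delta^2\chi^2(p\|q)\big)^{|\Gamma\cap\Gamma'|}\qquad\text{and}\qquad\E[f(\s G')\mid\Gamma]=\langle f,\s L_\Gamma\rangle .
\]
In part 1, take $f=\E\,\s L_\Gamma$. By symmetry, $\langle f,\s L_\Gamma\rangle=\|f\|^2=M(\delta^2\chi^2(p\|q))$ for every $\Gamma$ in the orbit. Apply Lemma~\ref{lem:test} with $\mu=\|f\|^2$ and $\eta=0$.

In part 2, let $f$ be the point of least norm in the compact convex set $\{\E_{\pi'}\s L_\Gamma:\pi'\le\pi/\eta\}$. Then $\|f\|^2=M_\eta(\sigma^2/4)$, and $\langle f,g\rangle\ge\|f\|^2$ for every $g$ in this set. The event $\{\langle f,\s L_\Gamma\rangle<\|f\|^2\}$ has $\pi$-probability less than $\eta$, since otherwise conditioning $\pi$ on it would give a $g$ that violates this inequality. Apply Lemma~\ref{lem:test} with $\mu=\|f\|^2$.\qed

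\subsection{Proof of Theorem~\ref{thm:ld}}

For a colored graph $F$, define
\[
h_\alpha(F)=\gL i+\gR j-\alpha m,\qquad s_\alpha(F)=(2\gL-1)i+(2\gR-1)j+(\beta-2\alpha)m .
\]
Call $F$ a \emph{witness} at $\alpha$ if $s_\alpha(F)>0$ and $h_\alpha(F')>0$ for all colored subgraphs $F'\subseteq F$.

\begin{lemma}\label{lem:wit}
A witness at $\alpha\ge0$ exists if and only if $\alpha<\alpha_{\s{comp}}$.
\end{lemma}

\begin{proof}
A right vertex of degree $d$, together with its edges, contributes $h_d=\gR-d\alpha$ to $h_\alpha$ and $s_d=2h_d+d\beta-1$ to $s_\alpha$. Some component of a witness is a witness, so we may take witnesses to be connected.

\emph{Case 1: $\gL\ge1/2$ or $\beta>1$.} For a star with a left center and $k$ edges, $h_\alpha=\gL+kh_1$ is affine in $k$ and positive at $k=0$. So such a star is a witness as soon as its own $h_\alpha$ and $s_\alpha$ are positive. A star witness therefore exists exactly when $\alpha<\alpha_{\s{star}}$. We show that any connected witness $F$ yields one.

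If $\gL\ge1/2$, then $s_\alpha(F)$ is at most $m$ times its value on a single edge, so a single edge is a witness. Now let $\beta>1$. If $F$ is a tree, the star with $m$ edges has $h_\alpha$ and $s_\alpha$ at least as large. If $F$ contains a cycle, then $\gL+\gR>2\alpha$. Hence $h_1>0$ and $s_1>0$, and a large star is a witness.

\emph{Case 2: $\gL<1/2$ and $\beta\le1$.} Here $\alpha<\alpha_{\s{comp}}$ means that, for some $d$,
\begin{equation}\label{eq:d}
s_d>0\qquad\text{and}\qquad c_d:=h_d+\gL(d\beta-1)=\gL s_d+(1-2\gL)h_d>0 .
\end{equation}
Let $F$ be a witness. If some right vertex has $h_d>0$ and $s_d>0$, then \eqref{eq:d} holds. Otherwise, let $V$ be the set of right vertices with $h_d\le0$. The other right vertices have $s_d\le0$, so $\sum_Vs_d>(1-2\gL)i$. In particular $V$ is nonempty. The subgraph formed by the edges at $V$ has positive $h_\alpha$, so $\sum_Vh_d>-\gL i$. Together these give $\sum_Vc_d>0$. Some vertex of $V$ thus has $c_d>0$, and then also $s_d>0$.

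Conversely, assume \eqref{eq:d}. If $h_d\ge0$, the complete bipartite graph with $d$ left vertices and sufficiently many right vertices is a witness. Suppose that $h_d<0$. The quantity $c_d/d=(\gR-\gL)/d+\gL\beta-\alpha$ does not increase with $d$. So we keep $c_d>0$ if we replace $d$ by the least integer with $h_d<0$. Choose a real $w$ with
\[
0<-h_d/\gL<w<d\beta-1\le d-1 .
\]
Take as left vertices the unit intervals $[x,x+1)$ with $x\in\mathbb Z$. For $y=1,\dots,j$, join the $y$th right vertex to the $d$ consecutive unit intervals starting at $\lfloor(y-1)w\rfloor$. These cover $[(y-1)w,yw)$. Delete the isolated vertices and call the result $F$.

Consider a subgraph in which $j'$ right vertices have full degree $d$. It has at least $j'w$ left vertices, and its other right vertices make nonnegative contributions to $h_\alpha$. So its $h_\alpha$ is at least $j'(\gL w+h_d)>0$ if $j'\ge1$, and at least $\gL$ if $j'=0$. Finally, $i\le jw+d$ and $s_d>(1-2\gL)w$. Hence $s_\alpha(F)\ge j[s_d-(1-2\gL)w]-d$, which is positive for large $j$.
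\end{proof}

\subsubsection{Lower bound}

Let $\epsilon=\alpha-\alpha_{\s{comp}}>0$ and $D=n^{o(1)}$. There are at most $m^{2m}$ isomorphism types of colored graphs with $m$ edges, and $m^{2m}=n^{o(m)}$ uniformly in $m\le D$. Let $\cE$ be the event that $\s H$ contains no $F$ with $m\le D$ and $h_{\alpha_{\s{comp}}}(F)\le0$. Each such type has at most $a^ib^j\theta^m\le n^{-\epsilon m+o(m)}$ expected copies in $\s H$. So $\pr(\cE^c)=o(1)$.

By Lemma~\ref{lem:wit}, there is no witness at $\alpha_{\s{comp}}$. Thus every allowed $F$ with $m\le D$ has $s_{\alpha_{\s{comp}}}(F)\le0$. The total weight $W$ of its type is at most $A^iB^j(2e^4\chi_\theta)^m\le n^{-2\epsilon m+o(m)}$. By Lemma~\ref{lem:second}, $\|\tilde{\s L}_{\le D}\|^2=1+o(1)$.

This excludes weak separation by the standard argument \cite{FP,DMW}. Suppose that $f$ has degree at most $D$, means $\E_{\cH_0}f=0$ and $\E_{\cH_1}f=1$, and bounded variances. By Cauchy--Schwarz, $\E_{\cH_1}[f\mathbf 1_{\cE^c}]=o(1)$, so $\E_{\cH_1}[f\mid\cE]=1+o(1)$. But this conditional mean equals $\langle f,\tilde{\s L}_{\le D}-1\rangle=o(1)$, a contradiction.

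\subsubsection{Converse}

Let $\alpha<\alpha_{\s{comp}}$ and fix a witness $F$. The number $X$ of colored copies of $F$ in $\s H$ has mean $n^{h_\alpha(F)+o(1)}$. Grouping pairs of copies by their common edges gives
\[
\frac{\operatorname{Var}X}{(\E X)^2}\le\sum_{F'\subseteq F}n^{-h_\alpha(F')+o(1)}=o(1).
\]
Let $\cF$ be the family of edge sets of all copies of $F$ on $[n]$. Then $|\cF|\le n^{i+j}$ and $Z(\s H)\ge X$. With $z=\E X/2$, the bound \eqref{eq:count} is at most $o(1)+n^{-s_\alpha(F)/2+o(1)}=o(1)$. The statistic in \eqref{eq:test} is a polynomial of degree at most $2m$. It is a sum of $|\cF|^2$ explicit terms, so it can be evaluated in polynomial time.\qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
In our notation, $\chi^\star=\frac1B\log(1+\frac1A)\wedge\frac1a\log(1+\frac{a\ell}B)$. For the first claim, by Theorem~\ref{thm:lower} it suffices to show that $t$ is not admissible if $\chi:=\chi_t\le\chi^\star/4$. We use the inequality $(x/d)^d\le e^x-1$. Condition (S) fails because $j\log(v_d/j)\le v_d\le B(e^{a\chi}-1)<a\ell$. For (T), we have
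\[
T_{i,k}(A,B,\chi)\le A(AB\chi^2)^{i-1}(e^{iB\chi}-1)\le A(e^{B\chi}-1)\,\big(2AB\chi^2e^{B\chi}\big)^{i-1}.
\]
Here $A(e^{B\chi}-1)<1$ and $e^{B\chi}\le\sqrt{1+1/A}$. If $A\ge1$, then $AB\chi^2\le(AB\chi)^2\le1/16$. If $A<1$, then $\log^2(1+x)\le x$ gives $B\chi^2\le\ell/(16a)$, and so $AB\chi^2e^{B\chi}\le\sqrt2\,\ell/(16\sqrt n)$. In both cases $2AB\chi^2e^{B\chi}\le1$, so (T) fails.

For the second claim, define $t$ by $\chi_t=6\chi^\star$. Then $\theta/t\ge\kappa\sqrt{C_\eta/6}$. Since $\theta\sigma^2=(p-q)/q\le\kappa$, we get $t\sigma^2\le1$ once $C_\eta\ge6$, that is, $\chi_t\le t$. For every $x>0$, the integer $d=\lceil\log(1+x)\rceil$ satisfies $(6\log(1+x)/d)^d\ge x$.

If $\chi^\star$ equals its first term, take $x=1/A$. Then $T_{1,d}(a,b,t)\ge T_{1,d}(A,B,\chi_t)\ge1$, so $t$ is admissible. Otherwise take $x=a\ell/B$. Then $u_d\ge v_d\ge a\ell$ and $d\le1\vee a\chi_t\le a\vee at$, so Lemma~\ref{lem:boost} applies with $J=a\ell$. In both cases $\theta^\star\le1728t$, and Theorem~\ref{thm:upper} applies when $C_\eta$ is large.
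\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $t=n^{-\alpha'}$ with $\alpha'$ fixed, and let $n$ be large. If $\alpha'<\alpha_{\s{star}}$, then (T) holds with $i=1$ and a fixed $k$. If $\alpha'<\alpha_{\s{scan}}$, then $u_d\wedge v_d\ge a\ell$ for a fixed $d$, and Lemma~\ref{lem:boost} applies with $J=a\ell$. Thus $\theta^\star\le n^{-\alpha_{\s{stat}}+o(1)}$, which tends to zero because $\alpha_{\s{scan}}>0$.

Conversely, let $t=n^{-\alpha'}\le1$ be admissible, where $\alpha'$ may now depend on $n$. For $x\le y$ and $m=2(i-1)+k$ we have $T_{i,k}(x,y,z)\le x(eyz)^m$. So (T) implies $a(ebt)^m\ge1$ and $A(eB\chi_t)^m\ge1$. Taking $m$th roots gives $\alpha'\le\alpha_{\s{star}}+o(1)$, uniformly in $m$. Under (S), we have $\log v_d\le O(d\log n)$, and therefore $u_d\wedge v_d\ge j\ge a/O(d\log n)$. Taking $d$th roots gives $\alpha'\le\alpha_{\s{scan}}+o(1)$, uniformly in $d$.
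\end{proof}

\section{Conclusion}

We determined the detection threshold for a planted bipartite graph up to constant factors over the whole parameter range, and the low-degree threshold at the polynomial scale. Several questions remain open. We do not identify exact constants where the transition is sharp. In particular, when $\theta^\star\asymp1$, Theorems~\ref{thm:lower} and \ref{thm:upper} say only that detection requires $\theta\asymp1$. Theorem~\ref{thm:general} also applies to the rectangular bipartite model of \cite{CK} at every density, but we have not evaluated the conditional second moment there. Finally, it would be valuable to support the boundary $\alpha_{\s{comp}}$ by an average-case reduction.

\end{document}
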